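\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lin{{\rm lin}}
\def\av#1{\langle #1\rangle}
\def\cA{{\cal A}}

\begin{document}

\title{Reaching the Model Independent Limit on $\phi_3$ in $B^-\to D^0K^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best determinations of the CKM angle $\phi_3$ use $B^-\to D^0K^-$ with
multi-body $D^0$ decays, whose amplitudes cannot be calculated. We find the
smallest error that a method can have when these amplitudes are arbitrary
smooth functions, and construct an estimator which reaches it. Methods with
fixed event weights, such as the binned and Fourier methods now in use, are
shown to obey a second limit which can be much worse. For one $B$ channel
and a mode such as $K^+\pi^-\pi^0$, their error cannot fall below a floor
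set by the charm data on strong phases. The new estimator has no such floor
and needs no strong phase input. If the strong phase is evenly distributed,
complete ignorance of it increases the error by at most a factor $\sqrt2$,
and this constant is sharp. Backgrounds and $D^0$-$\bar D^0$ mixing can be
included exactly. The errors discussed are those of the large sample limit.
\end{abstract}

\section{Introduction}

The angle $\phi_3$ (or $\gamma$) of the unitarity triangle can be measured
in tree decays with negligible theoretical error. The LHCb combination now
gives $(62.8\pm2.6)^\circ$~\cite{combo}. Since progress is limited by the
data, it is important to know how much precision a given data set can yield.

The measurement rests on the interference of $B^-\to D^0K^-$ with
$B^-\to\bar D^0K^-$ when the charm mesons decay to a common state
$X$~\cite{glw,ads}. If $X$ is a multi-body state, every point of its phase
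space has its own strong phase. Atwood~\cite{atwood}, following~\cite{ads},
used each point to bound $\sin^2\phi_3$ from below without knowing this
phase. He argued that the bound is likely to be saturated on certain curves
of ``magic'' points.

The methods since adopted by experiments sum the events with fixed weights
and take the averaged strong phases from charm threshold data. The weights
may be bins~\cite{ggsz,bp}, most recently optimized in~\cite{bovill}, or
Fourier harmonics of a model phase~\cite{poluektov}. Improved Fourier weights
give the best single measurement, $(71.3\pm5.0)^\circ$~\cite{besiii_lhcb}.
In the binned analysis of $D\to K3\pi$~\cite{k3pi}, the charm inputs
contributed ${}^{+6.7}_{-4.3}$ degrees to the error, as much as the $B$
statistics; these inputs have since been updated~\cite{besiii_k3pi}.

Three other proposals are close to the present work. Backus {\it et
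al.}~\cite{backus} eliminate the strong phases of $K_S\pi^+\pi^-$ by linear
relations between cumulative distributions, and leave open the choice of the
best statistic. Lane, Gersabeck and Rademacker~\cite{lane} fit a polynomial
correction to a model phase. Grossman {\it et al.}~\cite{flows} learn the
amplitudes from charm data with normalizing flows. The last two use the fact
that there is a single phase at each point, as we shall, and test their
methods by simulation. To our knowledge the best possible error with unknown
amplitudes has not been found, nor has any method been proved to reach it.

In Section~2 we replace the bound of~\cite{atwood} by an equality which holds
with or without magic points. Section~3 contains the main result: the
smallest possible error, an estimator which attains it, and the separate
limit on fixed weights. These limits are evaluated and compared in Section~4.
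Mixing is treated in Section~5, and Section~6 concludes. The statistical
tools are those of semiparametric estimation~\cite{bkrw,vdv} and sample
splitting~\cite{split}; our weights extend the optimal observables
of~\cite{optobs} to the case of unknown amplitudes.

\section{One Multi-body $D^0$ Decay Mode}

Let $\cA(p)=(A,\bar A)$ be the amplitudes for $D^0\to X$ and $\bar D^0\to X$
at the point $p$. We neglect direct CP violation in charm decay and, until
Section~5, mixing. Flavor tagged decays measure $c=|A|^2$ and
$\bar c=|\bar A|^2$. Put $a=Br(B^-\to K^-D^0)$ and $b=Br(B^-\to K^-\bar D^0)$,
and let $\delta_B$ be the strong phase between these two decays. The $B^-$
rate $d$, and the $B^+$ rate $\bar d$ at the conjugate point, are
\be
d,\ \bar d=\big|\sqrt a\,A+\sqrt b\,e^{i(\delta_B\mp\phi_3)}\bar A\big|^2
=ac+b\bar c+2\sqrt{abc\bar c}\,\cos(\xi\mp\phi_3),
\label{rates}
\ee
where $\xi=\delta_B+\arg(\bar A/A)$. With $Q=\sin^2\phi_3$, the bound
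of~\cite{ads,atwood} may be written $Q\geq(\sqrt d-\sqrt{\bar d})^2/(4ac)$.

All these rates are linear in the real four-vector
$v=v[\cA]=(|A|^2,\,|\bar A|^2,\,{\rm Re}\,A^*\bar A,\,{\rm Im}\,A^*\bar A)$.
Define a metric $\eta$ by
$v^T\eta v'=v_1v_2'+v_2v_1'-2v_3v_3'-2v_4v_4'$. Then
\be
v[\cA]^T\eta\,v[\cA']=|A\bar A'-\bar AA'|^2 ,
\qquad\mbox{and so}\qquad v^T\eta v=0 .
\label{cone}
\ee
Thus $v(p)$ lies on a light cone. Its average over a bin lies inside the
cone, and the equality is lost.

\medskip\noindent{\bf Result 1.} {\it Suppose that $ab\sin2\phi_3\neq0$, and
that on some patch of phase space the values of $\bar A/A$ cover an open set
of the complex plane. Then the rates $\lambda=(c,\bar c,d,\bar d)$ on this
patch obey, up to a factor, exactly one homogeneous quadratic relation
$\lambda^TG^{-1}\lambda=0$ with constant coefficients, and}
\be
Q=\frac{G_{12}\,G_{34}}{4\,G_{13}\,G_{24}} .
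\label{crossratio}
\ee

To see this, write $\lambda_k=|\psi_{k1}A+\psi_{k2}\bar A|^2$, where $\psi_k$
is the $D$ state produced in sample $k$. By eq.~(\ref{cone}),
$\lambda=V\eta v$, where row $k$ of $V$ is $v[(-\psi_{k2},\psi_{k1})]$. From
eq.~(\ref{rates}), $|\det V\eta|=4ab|\sin2\phi_3|\neq0$. Hence
$G=V\eta V^T$ is invertible and $\lambda^TG^{-1}\lambda=v^T\eta v=0$. Using
eq.~(\ref{cone}) again, $G_{kl}=|\psi_{k1}\psi_{l2}-\psi_{k2}\psi_{l1}|^2$, so
\be
G_{kk}=0,\quad G_{12}=1,\quad G_{13}=G_{14}=b,\quad
G_{23}=G_{24}=a,\quad G_{34}=4abQ ,
\label{gram}
\ee
which gives eq.~(\ref{crossratio}). For uniqueness put $\zeta=\bar A/A$.
After division by $|A|^4$, the ten products $v_iv_j$ span the nine monomials
$\zeta^k\zeta^{*l}$ with $0\leq k,l\leq2$. These are linearly independent on
any open set, so there is only one relation.

The normalizations of the four samples cancel in eq.~(\ref{crossratio}), and
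so does any common efficiency. If $c$ and $\bar c$ are normalized, the same
argument fixes $\theta=(\phi_3,a,b)$ within a quadrant of $\phi_3$. It also
does so to first order. A variation of $\theta$ and $\cA$ which leaves the
rates unchanged must have $\delta G\propto G$. Since $G_{12}=1$, this means
$\delta G=0$ and hence $\delta\theta=0$.

\section{Many Modes and the Smallest Possible Error}

We now let $p$ range over any number of multi-body modes. For a
self-conjugate mode $p$ covers half of the phase space, and events at the
mirror point, where $A$ and $\bar A$ are exchanged, count as further samples.
Events are Poisson distributed with density $N\lambda$, where $N$ is an
overall luminosity. The rates are
\be
\lambda(p)=M\,v(p)+\beta(p),\qquad
\lambda(p,p')=v(p)^TM'\,v(p')+\beta(p,p').
\label{model}
\ee
The first form is a vector with one entry for each $B$ sample, flavor tag or
CP tag. The second describes ``double Dalitz'' samples from the $\psi(3770)$,
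if any are used. The matrices $M$, $M'$ and the backgrounds $\beta$ are known
functions of phase space and of finitely many parameters $\theta$, with
$\theta_1=\phi_3$. Redundant parameters are fixed by convention. Integrals
over rates include the sum over samples. We assume the following.

\begin{enumerate}
\item[(i)] In suitable coordinates the phase space is a finite union of
closed boxes. On each box $\cA$, $M$, $M'$ and $\beta$ have $s$ continuous
derivatives, where $s>n/2$ and $n$ is the largest dimension of a sample. The
dependence on $\theta$ is twice continuously differentiable.
\item[(ii)] The rates are strictly positive, as they are with any positive
background. The amplitudes $A$ and $\bar A$ have no common zero.
\item[(iii)] The true $\theta$ is interior to a compact convex set $\Theta$
on which $M$ has rank four. No other point of $\Theta$ gives the same rates
for any amplitudes, and the matrix $I$ below is invertible.
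\end{enumerate}

\noindent Section~2 verifies (iii) for the four basic samples alone.

Let $\dot\lambda$ be the gradient of $\lambda$ in $\theta$, and let $Lh$ be
the first order change of $\lambda$ under $v\to v+h$. Let $T$ be the space of
square integrable $h$ which are tangent to the cone, so that $v^T\eta h=0$ at
each $p$. With $\|f\|^2=\int f^2/\lambda$, define three information matrices
by
\be
t^TI_0t=\|t\cdot\dot\lambda\|^2,\quad
t^TIt=\min_{h\in T}\|t\cdot\dot\lambda-Lh\|^2,\quad
t^TI_\lin t=\min_{{\rm all}\ h}\|t\cdot\dot\lambda-Lh\|^2 .
\label{info}
\ee
Put $N\sigma^2=\sup_t t_1^2/(t^TIt)=(I^{-1})_{11}$, and define $\sigma_0$ and
$\sigma_\lin$ likewise. Then $\sigma_0\leq\sigma\leq\sigma_\lin$, and
$\sigma_0$ is the error of an ideal fit with exactly known amplitudes.

We call an estimator model independent if it is regular in the statistical
sense~\cite{vdv}. This means that the limiting distribution of
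$\sqrt N\,({\rm estimate}-{\rm truth})$ is unaffected by smooth changes of
order $N^{-1/2}$ in $\theta$ and in the amplitudes.

\medskip\noindent{\bf Result 2.} {\it Under assumptions (i)--(iii):

(a) No model independent estimator of $\phi_3$ has asymptotic variance below
$\sigma^2$.

(b) The estimator of eq.~(\ref{onestep}) below is model independent and
asymptotically Gaussian, with mean $\phi_3$ and variance $\sigma^2$.

(c) Let an estimator be a continuously differentiable function of finitely
many event sums with bounded weights fixed in advance. Suppose that it returns
$\phi_3$ when the sums equal their expectations, for all $\theta$ and all
smooth amplitudes uniformly close to the true ones. Then its asymptotic
variance is at least $\sigma_\lin^2$.}
\medskip

Part (c) covers every finite choice of bins or Fourier weights, however well
optimized, as long as no model constraint is added to the fit. The methods
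of~\cite{lane,flows} are outside (c), but they are subject to (a) whenever
they are model independent. Applied to $B$ decays and flavor tags alone,
parts (a) and (b) answer the question of~\cite{backus} for large samples.

\subsection*{The weights}

Let $F=L^\dagger\lambda^{-1}L$, with the adjoint taken in the ordinary $L^2$
product. This operator is bounded, and it is bounded below by a positive
constant because $M$ has rank four. The minima in eq.~(\ref{info}) therefore
exist. Let $\Pi$ be the orthogonal projection on $T$, which acts point by
point. The minimizer for the $i$th unit vector $t$, and the corresponding
event weight, are
\be
h_i=(\Pi F\Pi+1-\Pi)^{-1}\,\Pi L^\dagger(\dot\lambda_i/\lambda),\qquad
w_i=(\dot\lambda_i-Lh_i)/\lambda .
\label{weights}
\ee
The condition for a minimum is $\int w_i\,Lh=0$ for all $h\in T$. It follows
that
\be
\int w\,\dot\lambda^T=\int\lambda\,ww^T=I,\qquad
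L^\dagger w_i=\mu_i(p)\,\eta v(p)
\label{orth}
\ee
for some functions $\mu_i$.

Without double Dalitz samples everything is algebraic. At each point let
$\Lambda={\rm diag}\,\lambda$, $F=M^T\Lambda^{-1}M$ and $m=\eta v$. The
unconstrained minimizer is $h_i^0=F^{-1}M^T\Lambda^{-1}\dot\lambda_i$. Put
$U_i=m^Th_i^0$. Imposing the one constraint $m^Th=0$ then gives
\be
\mu_i=\frac{U_i}{m^TF^{-1}m},\qquad
w_i=\Lambda^{-1}\big(\dot\lambda_i-Mh_i^0+\mu_iMF^{-1}m\big),\qquad
I=I_\lin+\int\frac{UU^T}{m^TF^{-1}m} .
\label{explicit}
\ee
The last term is the information that fixed weights discard. If $I_\lin$ is
invertible, $\sigma<\sigma_\lin$ unless $(I_\lin^{-1}U)_1$ vanishes almost
everywhere.

The weights must be computed from trial amplitudes, denoted by hats, which
will be somewhat wrong. However, since $v$ and $\hat v$ both lie on the cone,
\be
\int\hat w\,\hat L(v-\hat v)
=\int\hat\mu\;\big|\hat A\,\bar A-\hat{\bar A}\,A\big|^2
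=-\frac12\int\hat\mu\;(v-\hat v)^T\eta\,(v-\hat v).
\label{dark}
\ee
The error is of second order. The squared modulus here is the decay rate of
the superposition of $D^0$ and $\bar D^0$ which, according to the trial
amplitudes, cannot decay to $p$. A rate is stationary at its zero. In this
sense the weights make every point a magic point.

\subsection*{The estimator}

Divide the events at random into two halves. From the first half form the
smoothed rates $\check\lambda$ described below. Choose $\hat\theta\in\Theta$
and amplitudes $\hat\cA$ whose rates $\hat\lambda$ minimize
$\sup|\hat\lambda-\check\lambda|$ to within $1/N$. Compute $\hat w$ and
$\hat I$ from them, and set
\be
\tilde\theta=\hat\theta+\hat I^{-1}\Big[\frac2N\sum_{\rm second\ half}\hat w
-\int\hat w\,\hat\lambda\Big].
\label{onestep}
\ee
Repeat with the halves exchanged and average the two answers.

We prove (b) in three steps. As usual, $O_P$ and $o_P$ denote orders in
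probability, and $C$ denotes a constant.

First, the smoothing. Cut each box into cells of side of order
$\ell=N^{-1/(2s+n)}$. In each cell project the observed events on the
polynomials of degree less than $s$. By Taylor's theorem the bias is
$O(\ell^s)$. In a basis of polynomials of order one, each coefficient is a
Poisson sum whose variance and individual terms are $O(1/N\ell^n)$.
Bernstein's inequality, summed over the $O(\ell^{-n})$ cells, bounds all the
fluctuations by $O_P(\sqrt{\ln N/N\ell^n})$. The true rates are among the
candidates for $\hat\lambda$, so
\be
\epsilon\equiv\sup|\hat\lambda-\lambda|
\leq2\sup|\check\lambda-\lambda|+1/N
=O_P\big(N^{-s/(2s+n)}\sqrt{\ln N}\big)=o_P(N^{-1/4}).
\ee

Second, we show that $e=|\hat\theta-\theta|+\sup|\hat v-v|$ is
$O(\epsilon)$. Since $M$ has rank four, the first of eqs.~(\ref{model}) can be
solved for $\hat v$, giving
\be
\sup|\hat v-v|\leq C\big(\epsilon+|\hat\theta-\theta|\big).
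\label{vbound}
\ee
Suppose $\epsilon\to0$ and $\hat\theta\to\theta^*$ along a subsequence. The
same solution shows that $\hat v$ converges uniformly to a function on the
cone, and this function with $\theta^*$ reproduces the true rates. By (iii)
$\theta^*=\theta$, and so $e\to0$. Now
$v^T\eta(\hat v-v)=-\frac12(\hat v-v)^T\eta(\hat v-v)$, and $|v|$ is bounded
below. Hence $\hat v-v=h+O(e^2)$ with $h\in T$. Expanding the rates,
\[
\|(\hat\theta-\theta)\cdot\dot\lambda+Lh\|\leq C(\epsilon+e^2).
\]
Because $I$ is positive definite,
$|\hat\theta-\theta|\leq C(\epsilon+e^2)$. With eq.~(\ref{vbound}) this gives
$e\leq C(\epsilon+e^2)$, and therefore $e=O(\epsilon)$.

Third, we expand eq.~(\ref{onestep}). The operators in eq.~(\ref{weights})
depend continuously on $\theta$ and on $v$ in the uniform norm. Thus
$\hat w\to w$ in $L^2$, $\hat I\to I$, and $\hat\mu$ stays bounded in $L^2$.
Given the first half, the bracket in eq.~(\ref{onestep}) has expectation
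\[
\int\hat w\,(\lambda-\hat\lambda)
=\hat I(\theta-\hat\theta)+\int\hat w\,\hat L(v-\hat v)+O(e^2).
\]
By eq.~(\ref{dark}) the middle term is also $O(e^2)$, and
$e^2=o_P(N^{-1/2})$. Replacing $\hat w$ by $w$ in the fluctuating part of the
bracket makes an error of variance $(2/N)\int\lambda|\hat w-w|^2=o_P(1/N)$.
The average over the two halves is therefore
\be
\tilde\theta-\theta=I^{-1}\Big[\frac1N\sum_{\rm all\ events}w-\int w\lambda\Big]
+o_P(N^{-1/2}),
\label{linear}
\ee
which is asymptotically Gaussian with covariance $I^{-1}/N$.

A smooth change of the model has score $(t\cdot\dot\lambda+Lh)/\lambda$ with
$h\in T$. By eq.~(\ref{orth}) the covariance of $I^{-1}w$ with this score is
$t$. Le Cam's third lemma (\cite{vdv}, Example~6.7) says that, under a change
of size $N^{-1/2}$, the limiting Gaussian is shifted by this covariance. The
estimate thus follows the true $\theta$, and it is regular. This proves (b).

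\subsection*{The two limits}

For (a), consider the finite dimensional family with parameters $\theta+t$
and amplitudes $\cA-\sum_it_i\chi_i$, where the $\chi_i$ are smooth. When
$\cA\neq0$, the derivative of $v[\cA]$ maps onto the tangent plane of the
cone. The changes of $v$ caused by smooth $\chi_i$ are therefore dense in $T$
and can approximate the $h_i$. The Fisher matrix of the family is then as
close to $I$ as we please. H\'ajek's convolution theorem (\cite{vdv},
Theorem~8.8) states that in a smooth parametric model the limit law of a
regular estimator is that of a Gaussian with the inverse Fisher covariance
plus independent noise. This proves (a).

For (c), write the estimator as $\Phi(S)$, where $S_j=N^{-1}\sum f_j$. Let
$\omega=\sum_jf_j\,\partial_j\Phi$, with the derivative taken at the true
expectation of $S$. The asymptotic variance is $N^{-1}\int\lambda\omega^2$.
Differentiating the hypothesis in $\theta$ gives
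$\int\omega\;t\cdot\dot\lambda=t_1$.

Now take the amplitudes $\cA+\sqrt\varepsilon\,e^{ikp_1}\chi$, where $p_1$ is
a phase space coordinate and $\chi$ is smooth. As $k\to\infty$ the
oscillating terms drop out of all the expected sums, by the Riemann--Lebesgue
lemma. These sums tend to the ones computed from $v+\varepsilon v[\chi]$. By
continuity $\Phi$ still returns $\phi_3$ there, and differentiating at
$\varepsilon=0$ gives $\int\omega\,Lv[\chi]=0$.

The functions $v[\chi]$ span a dense subspace of all $h$. Indeed, four
constant $\chi$ give a basis of four-vectors, and every smooth real function
is a difference of two smooth squares. Hence $\int\omega\,Lh=0$ for every
$h$, tangent or not, and
\[
t_1^2=\Big[\int\omega\,(t\cdot\dot\lambda-Lh)\Big]^2
\leq\|t\cdot\dot\lambda-Lh\|^2\int\lambda\omega^2 .
\]
Minimizing over $h$ and taking the best $t$ proves (c). The estimator of (b)
escapes this limit because its weights are learned from the data.

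\section{The Cost of Unknown Strong Phases}

Consider first the case studied in~\cite{atwood}: one $B$ channel and a mode
which is not self-conjugate, such as $K^+\pi^-\pi^0$ or $K3\pi$. To the four
basic samples add any further charm samples, with luminosity $N_c$. The
$4\times4$ matrix $M$ of the basic samples is invertible. The choice
$h=M^{-1}\dot\lambda_1$ in eq.~(\ref{info}) therefore cancels the effect of
$\phi_3$ on all four of them, and only the added samples contribute. Hence
\be
\sigma_\lin^2\geq C/N_c ,
\ee
with $C>0$ independent of the numbers of $B$ decays and flavor tags. If
$N_c=0$, no fixed weight estimator exists. In contrast, under the conditions
of Result~1, $\sigma$ falls as $N^{-1/2}$ even for $N_c=0$. The gain over
fixed weights is thus unbounded.

One might expect that giving up all strong phase data would still be very
expensive. The next result shows that it need not be. We take the flavor tags
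to be so plentiful that $c$ and $\bar c$ are known, and use no other charm
data. The parameters $a$ and $b$ are unknown, and the background $\beta$ is
the same for both charges.

\medskip\noindent{\bf Result 3.} {\it Suppose that $\sin2\phi_3\neq0$, and
that $\xi$ is uniformly distributed among the $D^0$ decays with any given
values of $\bar c/c$ and $\beta/c$. Then}
\be
\sigma\leq\sqrt2\,\sigma_0 ,
\label{root2}
\ee
{\it and the constant cannot be lowered.}
\medskip

The uniformity is a condition on the true amplitudes; the estimator does not
use it. To prove the result, put $\xi_\pm=\xi\pm\phi_3$ and write the two $B$
rates as
\[
\lambda_\pm=P+R\cos\xi_\pm=gH_\pm,\qquad H_\pm=|1+\rho e^{i\xi_\pm}|^2 .
\]
Here $P=ac+b\bar c+\beta$ and $R=2\sqrt{abc\bar c}=2g\rho$. Positivity of the
rates allows us to take $\rho<1$. Without background,
$g\rho^2=\min(ac,b\bar c)$. Brackets will denote the average over $\xi$ at
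fixed $\bar c/c$ and $\beta/c$.

Since $\av{\cos k\xi_\pm/H_\pm}=(-\rho)^k/(1-\rho^2)$, the function
$J=\sin^2\xi_+/H_++\sin^2\xi_-/H_-$ has $\av J=1$. With known amplitudes, the
information density for $\phi_3$ is $4g\rho^2J$. Its cross terms with $a$,
$b$ and $\delta_B$ average to zero, and so
\be
1/(N\sigma_0^2)=4\int g\rho^2 .
\label{sigma0}
\ee

As the tag samples grow, $I$ increases monotonically to the value obtained
when $h$ may change only the phase. The variation of the rates is then
$\delta\lambda_\pm=\delta P+\delta R\cos\xi_\pm-R\sin\xi_\pm(\delta\xi\pm t_1)$.
Minimizing $\sum_\pm\delta\lambda_\pm^2/\lambda_\pm$ over $\delta\xi$ leaves
$Z^2/(gW)$, where
\begin{align}
Z&=\sin\xi_-\,\delta\lambda_+-\sin\xi_+\,\delta\lambda_-\nonumber\\
 &=Rt_1(\cos2\xi-\cos2\phi_3)-2\,\delta P\sin\phi_3\cos\xi-\delta R\sin2\phi_3,
\label{Z}\\
W&=H_+\sin^2\xi_-+H_-\sin^2\xi_+=H_+H_-J .\nonumber
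\end{align}

The function $W$ is a positive, even trigonometric polynomial of degree at
most three. By the Fej\'er--Riesz theorem~\cite{szego}, $W=|q(z)|^2$ with
$z=e^{i\xi}$. Here $q=q_0+\dots+q_3z^3$ is real and has no zeros in the closed
unit disc, and $\ln q_0^2=\av{\ln W}$. As in the construction of the
Bernstein--Szeg\H{o} polynomials~\cite{szego}, take $Y={\rm Re}[z^2/q(z)]$.
This equals $\cos2\xi/q_0$ plus higher harmonics, so
\[
\av{YZ}=\frac{Rt_1}{2q_0},\qquad
\av{Y^2W}=\frac12+\frac12{\rm Re}\Big\langle\frac{z^4q(1/z)}{q(z)}\Big\rangle
=\frac12 .
\]
The last average vanishes because its argument is analytic in the disc and
zero at the origin. The Cauchy--Schwarz inequality gives
\be
\av{Z^2/gW}\geq2g\rho^2t_1^2/q_0^2 .
\label{cs}
\ee
Finally $\av{\ln H_\pm}=0$, so $q_0^2=\exp\av{\ln J}\leq\av J=1$. Thus
$1/(N\sigma^2)\geq2\int g\rho^2$, and eq.~(\ref{root2}) follows from
eq.~(\ref{sigma0}).

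Equality holds in eq.~(\ref{cs}) when
$Z\propto YW=q_0\cos2\xi+(q_1+q_3)\cos\xi+q_2$. If $\bar c/c$ and $\beta/c$
are constant and $ac\neq b\bar c$, this can be arranged by the choice of
$\delta a$ and $\delta b$. In that case
\be
\frac{\sigma^2}{\sigma_0^2}=2\exp\av{\ln J}\ \longrightarrow\
\begin{cases}1+|\sin2\phi_3| & (\rho\to0),\\ 1+|\sin\phi_3| & (\rho\to1).\end{cases}
\label{exact}
\ee
The limits follow from $J\to1-\cos2\phi_3\cos2\xi$ and
$J\to1-\cos\phi_3\cos\xi$, with
$\exp\av{\ln(1-k\cos\xi)}=(1+\sqrt{1-k^2})/2$. The first limit at
$\phi_3=45^\circ$ shows that $\sqrt2$ is sharp. At $\phi_3=66^\circ$ the two
limits give $\sigma/\sigma_0=1.32$ and $1.38$.

If the density of $\xi$ is only known to be at least $\kappa$ times the
uniform one, the same proof gives $1/(N\sigma^2)\geq2\kappa\int g\rho^2$.
Result~3 also holds for self-conjugate modes, because ignoring the relation
between mirror points can only increase $\sigma$.

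For a self-conjugate mode such as $K_S\pi^+\pi^-$, fixed weights do work
without threshold data~\cite{ggsz,backus}, but they fall short of the limit.
A solvable example shows by how much. Work to leading order in $r=\sqrt{b/a}$,
with known $c$ and $\bar c$ and no background. Let $\Delta=(c-\bar c)/(c+\bar c)$
be constant on half of the Dalitz plot, and let $\delta=\arg(\bar A/A)$ be
uniform. Take $\delta_B=135^\circ$, close to the measured $128^\circ$ quoted
in~\cite{flows}. Writing $S_2=\sin2\phi_3$ and $C_2=\cos2\phi_3$, we find
\be
\frac{\sigma^2}{\sigma_0^2}=1+\frac{S_2^2\Delta^2}{1-\Delta^2+\sqrt{1-C_2^2\Delta^2}},
\qquad
\frac{\sigma_\lin^2}{\sigma_0^2}\geq1+\frac{S_2^2\Delta^2}{1-\Delta^2} .
\label{selfconj}
\ee
For $\Delta=0.8$ and $\phi_3=66^\circ$ these give $\sigma=1.14\,\sigma_0$ and
$\sigma_\lin\geq1.40\,\sigma_0$. Any fixed weight method then needs over
$50\%$ more events.

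To derive eq.~(\ref{selfconj}), note that the four $B$ rates at a point and
its mirror image have interference terms proportional to $\cos\alpha_k$. The
phases are $\alpha_k=\delta+\delta_B\mp\phi_3$, each with statistical weight
$(1-\Delta)/2$, and $\alpha_k=\delta-\delta_B\pm\phi_3$, each with weight
$(1+\Delta)/2$. Changes of $\delta$, $\ln r$ and $\phi_3$ act along the
vectors ${\bf s}=(\sin\alpha_k)$, ${\bf o}=(-\cos\alpha_k)$ and
${\bf f}=(\sin\alpha_k\,\partial\alpha_k/\partial\phi_3)$, up to a common
factor. With $u=2\delta+\pi/2$, their weighted scalar products are
\begin{gather*}
{\bf s}^2={\bf f}^2=1-\Delta C_2\cos u,\qquad {\bf o}^2=1+\Delta C_2\cos u,\qquad
{\bf s}\cdot{\bf o}=-\Delta C_2\sin u,\\
{\bf f}\cdot{\bf s}=\Delta S_2\sin u,\qquad {\bf f}\cdot{\bf o}=-\Delta S_2\cos u .
\end{gather*}

For $I$ we project out ${\bf s}$ and average over $u$. In units of
$(I_0)_{11}$, the information for $(\phi_3,\ln r)$ is $1-\Gamma\nu\nu^T$, where
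$\nu=(S_2,-C_2)$ and
\[
\Gamma=\Big\langle\frac{\Delta^2\sin^2u}{1-\Delta C_2\cos u}\Big\rangle
=\frac{\Delta^2}{1+\sqrt{1-C_2^2\Delta^2}} .
\]
The normalization decouples by the symmetry $\delta\to\delta+\pi$. So does
$\delta_B$: its vector has products with ${\bf o}$ and ${\bf f}$ which average
to zero, and its product with ${\bf s}$, namely $-\Delta+C_2\cos u$, is even
in $u$. Inverting the matrix gives $1+S_2^2\Gamma/(1-\Gamma)$, which is the
first formula.

For $I_\lin$ we project out both ${\bf s}$ and ${\bf o}$. This removes
$\Delta^2S_2^2(1-\Delta C_2\cos u)/(1-\Delta^2C_2^2)$ from ${\bf f}^2$, and
leaves $(1-\Delta^2)/(1-\Delta^2C_2^2)$ on average. Since
$N\sigma_\lin^2\geq1/(I_\lin)_{11}$, the second formula follows.

\section{The Effect of $D\bar D$ Mixing}

In~\cite{atwood} mixing is removed to first order by weighting the events
with $2-\tau$, where $\tau$ is the decay time in units of the lifetime. This
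roughly doubles the number of events required. No such penalty arises here.

Mixing replaces the produced state $\psi$ by a state $\psi(\tau)$. The rate
$|\psi_1(\tau)A+\psi_2(\tau)\bar A|^2$ is still linear in $v$, and so is its
integral over any time window with any acceptance. Only $M$ and $M'$ in
eq.~(\ref{model}) are changed. Result~2 therefore holds to all orders in the
mixing parameters $x_D$ and $y_D$, with or without CP violation in mixing.
These parameters may be fixed, or included in $\theta$ when (iii) allows it,
and separate time windows may be used as separate samples. If $x_D$ and $y_D$
are known, $I$ is continuous in them, so $\sigma$ tends to its unmixed value
as they tend to zero.

Equation~(\ref{crossratio}) is also stable when they are unknown. Suppose
that mixing conserves CP and that the four samples have the same time
acceptance. The time dependence may be moved into the amplitudes, and $v$ is
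replaced by the time average
\[
\av{v[\cA(\tau)]}_\tau=v[\av{\cA}_\tau]+\av{v[\cA(\tau)-\av{\cA}_\tau]}_\tau .
\]
The first term lies on the cone and merely redefines the unknown amplitudes.
The second is of order $x_D^2+y_D^2$. This cancellation at first order is the
one found by Grossman, Soffer and Zupan~\cite{gsz}.

\section{Conclusions}

When the $D^0$ amplitudes are unknown smooth functions, the smallest
asymptotic error on $\phi_3$ is the $\sigma$ defined by eq.~(\ref{info}), and
the estimator of eq.~(\ref{onestep}) attains it. Fixed weights cannot do
better than $\sigma_\lin$. The difference is greatest where strong phase data
are scarce, as they will be if the $B$ samples outgrow the charm threshold
samples. For an evenly distributed phase, doing without these data costs at
most a factor $\sqrt2$ relative to perfect knowledge of the amplitudes.

These are large sample statements. We have made no simulation, and the
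numbers in Section~4 are solvable examples rather than forecasts. For
$K_S\pi^+\pi^-$ with present charm inputs the room for improvement is modest,
since the best binning already keeps $94\%$ of the ideal
sensitivity~\cite{bovill}. In a five dimensional phase space, very large
samples may be needed before the smoothing step is accurate. An amplitude
model can then supply the trial amplitudes, at the price of the second order
bias in eq.~(\ref{dark}). Finally, we have neglected CP violation in $K_S$
decay and the detector resolution. Resolution moves $v$ slightly inside the
cone, and an experiment would have to correct for it.

\end{document}
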